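\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\te}{\theta}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\ve}{\varepsilon}

\title{A Short Proof of Exponential Stability for the Compressible Navier--Stokes System with Degenerate Heat Conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Shi proved that a one-dimensional ideal polytropic gas between insulated walls, with constant viscosity and heat conductivity proportional to $\te^\beta$, converges exponentially to equilibrium from arbitrarily large $H^1$ data. We give a short, self-contained proof of their theorem. The main step is a joint estimate for the stress and the temperature, in which one integration by parts makes the entropy production the only Gronwall weight. A Lyapunov functional then gives global existence, the upper bound on the temperature and exponential decay together. One argument covers all $\beta\ge0$, and no small-data theory is used.
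\end{abstract}

Math Subject Classification: 35Q35; 76N10; 35B40.

\section{Introduction}

In the Lagrangian mass coordinate $x\in(0,1)$, the specific volume $v>0$, velocity $u$ and temperature $\te>0$ of a viscous, heat-conducting ideal polytropic gas obey
\begin{gather}
v_t=u_x,\label{mass}\\
u_t+\Big(\frac{R\te}{v}\Big)_x=\Big(\mu\frac{u_x}{v}\Big)_x,\label{mom}\\
\Big(c_v\te+\frac{u^2}{2}\Big)_t+\Big(\frac{R\te u}{v}\Big)_x
=\Big(\ka\frac{\te_x}{v}+\mu\frac{uu_x}{v}\Big)_x .\label{ener}
\end{gather}
We take the viscosity and the heat conductivity to be
\begin{equation}\label{coef}
\mu=\tilde\mu,\qquad \ka=\tilde\ka\te^\beta,
\end{equation}
where $R,c_v,\tilde\mu,\tilde\ka$ are positive constants. The initial and boundary conditions are
\begin{equation}\label{ibc}
(v,u,\te)|_{t=0}=(v_0,u_0,\te_0),\qquad u=\te_x=0\quad\text{at }x=0,1 .
\end{equation}
The power law for $\ka$ comes from kinetic theory. For $\beta>0$ it degenerates at low temperature and is unbounded at high temperature.

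For $\beta=0$, global existence with large data is due to Kazhikhov and Shelukhin \cite{KS}, and exponential stability to Kazhikhov \cite{Kaz}. Jenssen and Karper \cite{JK} constructed weak solutions for $\beta<3/2$. Pan and Zhang \cite{PZ} obtained strong solutions for every $\beta>0$ and data in $H^1\times H^2\times H^2$. Huang and Shi \cite{HS} then proved time-independent bounds and exponential stability for every $\beta>0$ and $H^1$ data. Later work treats magnetohydrodynamics \cite{HSS}, unbounded domains \cite{LSX,LX}, and other boundary conditions or a viscosity depending weakly on $\te$ \cite{CPP,SZZ,WZ}.

The purpose of this paper is to give a simpler proof of the theorem of \cite{HS}, which we state with the case $\beta=0$ included. Put
\[
v_*=\int_0^1v_0\,dx,\qquad \te_*=\int_0^1\Big(\te_0+\frac{u_0^2}{2c_v}\Big)dx .
\]

\begin{theorem}\label{main}
Let $\beta\ge0$, and let
\begin{equation}\label{data}
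v_0,\te_0\in H^1(0,1),\qquad u_0\in H^1_0(0,1),\qquad \min v_0>0,\qquad \min\te_0>0 .
\end{equation}
Then \eqref{mass}--\eqref{ibc} has a unique global strong solution, and
\begin{equation}\label{reg}
\begin{cases}
v,\te\in L^\infty(0,\infty;H^1),\qquad u\in L^\infty(0,\infty;H^1_0),\\
v_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\\
u_x,\ \te_x,\ u_t,\ \te_t,\ v_{xt},\ u_{xx},\ \te_{xx}\in L^2((0,1)\times(0,\infty)).
\end{cases}
\end{equation}
For all $x\in[0,1]$ and $t\ge0$,
\begin{gather}
C^{-1}\le v(x,t)\le C,\qquad C^{-1}\le\te(x,t)\le C,\label{bounds}\\
\|(v-v_*,u,\te-\te_*)(\cdot,t)\|_{H^1}\le Ce^{-\eta_0t}.\label{decay}
\end{gather}
The positive constants $C$ and $\eta_0$ depend only on $R,c_v,\tilde\mu,\tilde\ka,\beta$, an upper bound for $\|(v_0,u_0,\te_0)\|_{H^1}$, and positive lower bounds for $v_0$ and $\te_0$.
\end{theorem}

\begin{remark}
The statement in the arXiv version of \cite{HS} has $\int_0^1\te_0\,dx$ in place of $\te_*$. This is a misprint. Conservation of energy forces the limit to be $\te_*$, and the proof in \cite{HS} normalizes $\te_*=1$ and shows convergence to $1$.
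\end{remark}

\begin{remark}
After bounding $v$, the proof in \cite{HS} takes seven more lemmas. It estimates arbitrary negative and positive moments of $\te$, separates $\beta\le1$ from $\beta>1$, and bounds $\te$ from below by combining convergence as $t\to\infty$ with a finite-time result of \cite{PZ}. For the exponential rate it refers to small-data theory. The recent argument of \cite{WZ} for the outer pressure problem obtains the lower bound earlier. It still passes through an improved entropy estimate, separate bounds for $v_x$ and $\iint u_x^2$, and an estimate of $u_{xx}$ by a power of $\sup\te$. The proof below avoids these intermediate steps. Apart from elementary facts about Sobolev spaces, it quotes only the $L^2$ theory of a linear heat equation, for local existence.
\end{remark}

Let us describe the argument and its sources. The entropy identity and the bounds on $v$ follow Kazhikhov's method \cite{KS,Kaz}, as adapted to $\beta>0$ in \cite{HS}. The lower bound on $\te$ comes with them: the gas has cold spots only during a set of times of bounded measure, and by the minimum principle $1/\min\te$ grows at a bounded rate. The minimum principle is the usual tool on finite time intervals (cf.\ \cite{PZ,LSX}), and Chen \cite{Chen} combines it with an exceptional set of times in a high-temperature regime. Time-independent lower bounds are obtained at the same stage in \cite{CPP,WZ}, by $L^p$ estimates.

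The main simplification is Lemma \ref{key}. We regard the stress $\si$ as an unknown, and we test the temperature equation with a primitive $K$ of $\ka$. This multiplier dissipates the square of the heat flux, which is exactly what the $L^2$ estimate of $\si$ requires. In both estimates the nonlinear terms have the form $\int u_xf(\si,K)\,dx$. We move the derivative off $u$ and use that $\|u\|_{L^\infty}^2$ is bounded by the entropy production. The result is a linear Gronwall inequality that involves neither $v_x$ nor $u_{xx}$.

The $L^2$ estimate of the stress, or effective viscous flux, is a known tool; see J.~Li \cite{Li1,Li2} and also \cite{GJ}. Our treatment of its cubic term follows the non-conducting case \cite{Li2}. Coupled velocity and temperature estimates with other multipliers appear in \cite{LL,LSX,WZ}. What we have not found in earlier work is the closed, time-independent estimate of Lemma \ref{key}.

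Once that lemma is proved, Kanel's equation for $v_x/v$ \cite{Kan} and the standard identity for the heat flux (cf.\ \cite{Kaw,HS}) complete a triangular system of four linear differential inequalities. A weighted sum of them proves the theorem.

\section{Proof of Theorem \ref{main}}

We write $\int f=\int_0^1f\,dx$ and $\bar\te=\int\te$. The norms of $L^2(0,1)$ and $L^\infty(0,1)$ are $\|\cdot\|$ and $\|\cdot\|_\infty$.

Let $U=\sqrt{R\te_*}$, and measure $v,u,\te,t$ in the units $v_*,U,\te_*,v_*/U$. The system becomes
\begin{equation}\label{sys}
v_t=u_x,\qquad u_t=\si_x,\qquad c\,\te_t=q_x+\si u_x,\qquad u=q=0\ \text{ at }x=0,1,
\end{equation}
where
\[
\si=\frac{\mu u_x-\te}{v},\qquad q=\frac{\ka\te_x}{v},\qquad \ka=\ka(\te)=k\te^\beta,
\]
and now $\mu=\tilde\mu/U$, $c=c_v/R$, $k=\tilde\ka\te_*^{\beta+1}/U^3$. Conservation of volume and energy reads
\begin{equation}\label{cons}
\int v=1,\qquad \bar\te+\frac{\|u\|^2}{2c}=1 .
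\end{equation}
A \emph{strong solution} on $[0,T]$ is a solution with
\[
u,\te\in X_T:=H^1(0,T;L^2)\cap L^2(0,T;H^2)\subset C([0,T];H^1),\qquad v=v_0+\int_0^tu_x\,d\tau,
\]
and $v,\te>0$ on $[0,1]\times[0,T]$. We start from the usual local result. Its routine proof is included at the end of the section.

\begin{lemma}\label{local}
For data satisfying \eqref{data}, system \eqref{sys} has a strong solution on an interval whose length depends only on the coefficients, an upper bound for $\|(v_0,u_0,\te_0)\|_{H^1}$, and positive lower bounds for $v_0,\te_0$. Strong solutions are unique.
\end{lemma}

In the next three lemmas $(v,u,\te)$ is a strong solution on $[0,T]$. All constants depend only on the quantities listed in Theorem \ref{main}, and never on $T$.

Let $\phi(z)=z-1-\ln z\ge0$, and set
\[
H=\int\Big(\frac{u^2}{2}+\phi(v)+c\,\phi(\te)\Big),\qquad
V=\int\Big(\frac{\mu u_x^2}{v\te}+\frac{\ka\te_x^2}{v\te^2}\Big).
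\]
By \eqref{cons}, $H=-\int(\ln v+c\ln\te)$. By \eqref{sys}, $(\ln v+c\ln\te)_t=q_x/\te+\mu u_x^2/(v\te)$. Integration gives the entropy identity
\begin{equation}\label{H}
H'+V=0,\qquad\text{hence}\qquad \int_0^TV\,dt\le H(0).
\end{equation}
Jensen's inequality gives $-c\ln\bar\te\le H\le H(0)$, so that $m:=e^{-H(0)/c}\le\bar\te\le1$.

We first derive three of the four pointwise bounds.

\begin{lemma}\label{point}
On $[0,1]\times[0,T]$ we have $C^{-1}\le v\le C$ and $\te\ge C^{-1}$.
\end{lemma}

\begin{proof}
Define $\psi$ by $\psi_x=u$ and $\int v\psi=0$. It vanishes somewhere at each time, so $|\psi|\le\|u\|\le C$. By \eqref{sys}, $a:=\psi_t-\si$ does not depend on $x$. Therefore
\[
a=\int v\psi_t-\int v\si=-\int u_x\psi+\bar\te=\|u\|^2+\bar\te\in[m,1+2c].
\]
The function $w=ve^{-\psi/\mu}$ is comparable to $v$ and solves $\mu w_t+aw=\te e^{-\psi/\mu}$. Thus
\begin{equation}\label{duh}
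w(x,t)=e^{-\frac1\mu\int_0^ta}\,w(x,0)+\frac1\mu\int_0^te^{-\frac1\mu\int_\tau^ta}\,\big(\te e^{-\psi/\mu}\big)(x,\tau)\,d\tau .
\end{equation}
Let $r=(\beta+1)/2$. Since $\te(\cdot,t)$ takes the value $\bar\te$,
\begin{equation}\label{osc}
\|\te^r-\bar\te^{\,r}\|_\infty^2\le\Big(r\int\te^{r-1}|\te_x|\Big)^2\le CV\int v\te\le CV\|v\|_\infty .
\end{equation}
In particular $\te\le1+\te^{2r}\le C+CV\|v\|_\infty$. Inserting this in \eqref{duh} and using $a\ge m$, we get
\[
\|v(t)\|_\infty\le C+C\int_0^tV\|v\|_\infty\,d\tau .
\]
Gronwall's inequality and \eqref{H} give $v\le C$.

Next let $G=\{t\in[0,T]:\min_x\te(x,t)\ge m/2\}$. By \eqref{osc}, $V\ge C^{-1}$ almost everywhere outside $G$. By \eqref{H}, there is then a constant $\ell\ge1$ with $|[0,T]\setminus G|\le\ell-1$. Hence
\begin{equation}\label{good}
|G\cap[t-\ell,t]|\ge1\qquad\text{whenever }\ell\le t\le T .
\end{equation}
If $t\le\ell$, keep only the first term in \eqref{duh}. If $t>\ell$, keep only the integral over $G\cap[t-\ell,t]$. In both cases $v\ge C^{-1}$.

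Finally, completing the square gives $\si u_x\ge-\te^2/(4\mu v)\ge-cM\te^2$ for a constant $M$. Given $t_0$, let $z(t)$ solve $z'=-Mz^2$ with $z(t_0)=\min_x\te(x,t_0)$. On the set $\{\te<z\}$ we have $c(z-\te)_t\le-q_x$, and so
\[
\frac c2\frac{d}{dt}\|(z-\te)_+\|^2\le-\int_{\{\te<z\}}q\,\te_x\,dx\le0 .
\]
Thus $\te\ge z$ for $t\ge t_0$, that is,
\[
\frac1{\te(x,t)}\le\frac1{\min_y\te(y,t_0)}+M(t-t_0).
\]
Take $t_0=0$ if $t\le\ell$, and otherwise use \eqref{good} to take $t_0\in G\cap[t-\ell,t]$. This gives $\te\ge C^{-1}$.
\end{proof}

By \eqref{cons} and Lemma \ref{point}, the velocity satisfies
\begin{equation}\label{u}
\|u\|\le C,\qquad \|u\|_\infty^2\le\Big(\int|u_x|\Big)^2\le CV\int v\te\le CV .
\end{equation}
We now introduce
\[
s=\si+1,\qquad K=K(\te)=\int_1^\te\ka(z)\,dz,\qquad \Phi=\int_1^\te K(z)\,dz,\qquad D=\|s_x\|^2+\|q\|^2,
\]
all of which vanish at equilibrium. By definition,
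\begin{equation}\label{alg}
vs=\mu u_x-(\te-1)+(v-1),\qquad vq=K_x .
\end{equation}
Since $\Phi''=\ka\ge C^{-1}$ between $1$ and $\te$, and $\te^\beta\le1+\te^{\beta+1}$, we also have
\begin{equation}\label{K}
C^{-1}(\te-1)^2\le\Phi\le(\te-1)K\le CK^2,\qquad |\te_x|\le C|q|,\qquad \ka\le C(1+|K|).
\end{equation}

Differentiate \eqref{alg} in $t$, use $(vf^2/2)_t=(vf)_tf-u_xf^2/2$ for $f=s,q$, and integrate by parts. Since $u_t=q=0$ at $x=0,1$, this gives
\begin{align}
\frac12\frac{d}{dt}\int vs^2&=-\mu\int u_ts_x-\int\te_ts+\int u_x\Big(s-\frac{s^2}{2}\Big),\label{ids}\\
\frac12\frac{d}{dt}\int vq^2&=-\int\ka\te_tq_x+\int uqq_x .\label{idq}
\end{align}
To justify these identities for a strong solution, mollify $(v,u,\te)$ in $t$. The computation uses only $v_t=u_x$ and the boundary conditions $u=\te_x=0$, which are preserved. Locally in $(0,T)$, the corresponding $s,q$ converge in $C_tL^2_x\cap L^2_tH^1_x$, and $u_t,\te_t$ converge in $L^2_tL^2_x$. So the identities pass to the limit. Their right-hand sides lie in $L^1(0,T)$, and hence $\int vs^2$ and $\int vq^2$ are absolutely continuous on $[0,T]$.

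The following estimate is the main step.

\begin{lemma}\label{key}
There is a constant $A>0$ such that $F=\int(vs^2+A\Phi)$ satisfies
\begin{equation}\label{F}
F'+C^{-1}D\le CV .
\end{equation}
Moreover, $\|\si\|+\|u_x\|\le C$ on $[0,T]$.
\end{lemma}

\begin{proof}
Substitute $u_t=s_x$ and $c\te_t=q_x+(s-1)u_x$ in \eqref{ids}. With $p(s)=s-s^2/2-s(s-1)/c$, we obtain
\[
\frac12\frac{d}{dt}\int vs^2+\mu\|s_x\|^2=-\frac1c\int q_xs+\int u_x\,p(s)=\int\Big(\frac qc-u\,p'(s)\Big)s_x .
\]
As $p'$ is affine, Young's inequality and \eqref{u} give
\begin{equation}\label{e1}
\frac{d}{dt}\int vs^2+\mu\|s_x\|^2\le C_1\int vq^2+CV(1+\|s\|^2).
\end{equation}

Next, multiply the temperature equation in \eqref{sys} by $K$ and integrate by parts in the same way:
\begin{equation}\label{e2}
c\frac{d}{dt}\int\Phi+\int vq^2=\int u_x\,\si K=-\int u\si vq-\int uKs_x .
\end{equation}
Let $0<\ve<1$. Since $\bar\te\le1$, every subinterval of $[0,1]$ of length $\ve^2$ contains a point where $\te\le\ve^{-2}$, and hence $|K|\le C_\ve$. Integrating $K_x=vq$ from that point gives $\|K\|_\infty\le C_\ve+\ve\|vq\|$. Using both bounds in \eqref{u}, we find
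\[
\|uK\|\le C_\ve\|u\|+C\ve\|u\|\|q\|\le C_\ve V^{1/2}+C\ve\|q\|,\qquad
\|u\si\|\le CV^{1/2}(1+\|s\|).
\]
So the right-hand side of \eqref{e2} is at most $C\ve D+C_\ve V(1+\|s\|^2)$, with $C$ independent of $\ve$.

Add $C_1+1$ times \eqref{e2} to \eqref{e1}, put $A=c(C_1+1)$, and fix $\ve$ small. Then
\[
F'+C^{-1}D\le CV(1+F).
\]
By Gronwall's inequality and \eqref{H}, $F\le C$, and \eqref{F} follows. By \eqref{K}, the bound on $F$ controls $\|s\|$ and $\|\te-1\|$. It therefore controls $\|u_x\|$, by \eqref{alg}.
\end{proof}

It remains to add $v_x$ and $\te_x$ to the functional. Set
\[
g=\frac{v_x}{v},\qquad Q=\int vq^2,\qquad W=V+D+\|g\|^2 .
\]

\begin{lemma}\label{lyap}
There is a constant $\eta_0>0$ such that, for $0\le t\le T$,
\begin{equation}\label{final}
\|(v-1,u,\te-1)(t)\|_{H^1}\le Ce^{-\eta_0t},\qquad \int_0^T\big(W+\|q_x\|^2\big)dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
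First we compare the functionals. Since $\int v=1$ and $\int vs=1-\bar\te$, at each time $v$ takes the value $1$ and $s$ takes the value $1-\bar\te$. Also $K$ takes the value $K(\bar\te)$, and $|K(\bar\te)|\le k(1-\bar\te)$. Hence
\begin{equation}\label{poin}
\|v-1\|_\infty\le C\|g\|,\qquad \|s\|_\infty+\|K\|_\infty\le C(1-\bar\te)+CD^{1/2}\le CW^{1/2},
\end{equation}
where we used $1-\bar\te=\|u\|^2/(2c)\le CV^{1/2}$. Combining \eqref{u}--\eqref{K} and \eqref{poin} with $\phi(z)\le(z-1)^2/z$, we get
\begin{equation}\label{equiv}
C^{-1}\|(v-1,u,\te-1)\|_{H^1}^2\le H+F+\|g\|^2+Q\le CW .
\end{equation}

Next, differentiating $\mu(\ln v)_t=\si+\te/v$ in $x$ gives
\[
\mu g_t+\frac\te v\,g=s_x+\frac{\te_x}{v}.
\]
Multiply by $g$. Since $\te/v\ge C^{-1}$ and $|\te_x|\le C|q|$,
\begin{equation}\label{g}
\frac{d}{dt}\|g\|^2+C^{-1}\|g\|^2\le CD .
\end{equation}

Substituting $c\te_t=q_x+\si u_x$ in \eqref{idq} gives
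\[
\frac12Q'+\frac1c\int\ka q_x^2=\int\Big(uq-\frac{\ka\si u_x}{c}\Big)q_x .
\]
By \eqref{K} and \eqref{poin}, $\|\ka\|_\infty\le C(1+D^{1/2})$. By Lemma \ref{key}, $\|u\|_\infty\le\|u_x\|\le C$ and
\[
\|\si\|_\infty^2\le\|\si\|^2+2\|\si\|\|s_x\|\le C(1+D^{1/2}).
\]
Young's inequality and $\ka\ge C^{-1}$ now yield
\begin{equation}\label{Q}
\begin{aligned}
Q'+C^{-1}\|q_x\|^2&\le C\|q\|^2+C\|\ka\|_\infty\|\si\|_\infty^2\|u_x\|^2\\
&\le CD+C(1+D)\|u_x\|^2\le CW .
\end{aligned}
\end{equation}
In the last step we used $D\|u_x\|^2\le CD$, and $\|u_x\|^2\le CW$ from \eqref{equiv}.

Finally, let $L=N^3H+N^2F+N\|g\|^2+Q$. If $C_2$ is a common constant for \eqref{F}, \eqref{g} and \eqref{Q}, then these inequalities and \eqref{H} give
\[
L'+\big(N^3-C_2N^2\big)V+\Big(\frac{N^2}{C_2}-C_2N\Big)D+\frac{N}{C_2}\|g\|^2+\frac{\|q_x\|^2}{C_2}\le C_2W .
\]
Fix $N\ge1$ so large that the coefficients of $V$, $D$ and $\|g\|^2$ on the left exceed $C_2+1$. Then
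\[
L'+W+C_2^{-1}\|q_x\|^2\le0 .
\]
By \eqref{equiv}, $W\ge2\eta_0L$ for some constant $\eta_0>0$, so $L(t)\le L(0)e^{-2\eta_0t}$. Since $L(0)\le C$, the first bound in \eqref{final} follows from \eqref{equiv}. The second follows by integrating the last display.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{point} and \ref{lyap} bound $1/v$, $1/\te$ and the $H^1$ norm of the solution independently of $T$. So Lemma \ref{local} can be applied repeatedly with a fixed time step, and the unique strong solution is global. The same two lemmas give \eqref{decay} and, since $H^1\subset L^\infty$, all of \eqref{bounds}.

For \eqref{reg}, note that \eqref{sys} and \eqref{alg} give
\begin{gather*}
u_t=s_x,\qquad c\te_t=q_x+(s-1)u_x,\qquad \mu v_{xt}=\mu u_{xx}=vs_x+(s-1)v_x+\te_x,\\
\ka\te_{xx}=vq_x+\Big(v_x-\frac{\beta v\te_x}{\te}\Big)q .
\end{gather*}
We have $\|(v_x,u_x,\te_x)\|^2\le C\min\{1,W\}$, $\|s\|_\infty^2\le CW$ and $\|q\|_\infty\le\|q_x\|$. Hence the squared $L^2(0,1)$ norm of each function in the last line of \eqref{reg} is at most $C(W+\|q_x\|^2)$, which is integrable on $(0,\infty)$ by \eqref{final}. The other two lines follow from this, \eqref{decay} and $v_t=u_x$.
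\end{proof}

\begin{proof}[Proof of Lemma \ref{local}]
Let $T\le1$, and norm $X_T$ by
\[
\|f\|_X=\|f\|_{L^\infty_tH^1_x}+\|f_t\|_{L^2_tL^2_x}+\|f_{xx}\|_{L^2_tL^2_x}.
\]
We use the following standard linear fact. Let $b\in C[0,1]$ be positive and $h\in L^2_tL^2_x$. The equation $f_t-bf_{xx}=h$, with homogeneous Dirichlet (resp.\ Neumann) conditions and $f(0)\in H^1_0$ (resp.\ $H^1$), has a unique solution in $X_T$. It satisfies $\|f\|_X\le C(\|f(0)\|_{H^1}+\|h\|_{L^2_tL^2_x})$, where $C$ depends only on positive upper and lower bounds for $b$. (The operator $-b\,\partial_x^2$ is self-adjoint and nonnegative in $L^2(dx/b)$, and the estimate comes from testing with $-f_{xx}$.)

Put $b_1=\mu/v_0$, $b_2=\ka(\te_0)/(cv_0)$ and $v=v_0+\int_0^tu_x\,d\tau$. Then \eqref{sys} reads
\[
u_t-b_1u_{xx}=h_1:=\si_x-b_1u_{xx},\qquad
\te_t-b_2\te_{xx}=h_2:=c^{-1}(q_x+\si u_x)-b_2\te_{xx}.
\]
Each $h_i$ is a finite sum of terms of the forms
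\[
\big(\Psi(v,\te)-\Psi(v_0,\te_0)\big)f_{xx},\qquad \Psi(v,\te)f_x\tilde f_x,\qquad \Psi(v,\te)\tilde f_x,
\]
with $f\in\{u,\te\}$, $\tilde f\in\{v,u,\te\}$ and $\Psi$ smooth on $(0,\infty)^2$. From $\|f\|_\infty^2\le C\|f\|\|f\|_{H^1}$ and H\"older's inequality in $t$, every $f\in X_T$ satisfies
\begin{equation}\label{small}
\|f-f(0)\|_{L^\infty_tL^\infty_x}+\|f_x\|_{L^2_tL^\infty_x}+\Big\|\int_0^tf_x\,d\tau\Big\|_{L^\infty_tH^1_x}\le CT^{1/4}\|f\|_X .
\end{equation}

Let $B$ be the closed set of pairs $(u,\te)\in X_T^2$ with initial value $(u_0,\te_0)$ and norm at most $\rho$. If $T$ is small in terms of $\rho$, then \eqref{small} gives $v\ge\frac12\min v_0$ and $\te\ge\frac12\min\te_0$ on $B$. Now apply \eqref{small} to elements of $B$ and to their differences, which vanish at $t=0$, always estimating $\tilde f_x$ in $L^\infty_tL^2_x$. This shows that $(h_1,h_2):B\to (L^2_tL^2_x)^2$ has both size and Lipschitz constant at most $C(\rho)T^{1/4}$.

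For $\rho$ large and then $T$ small, solving the two linear problems therefore defines a contraction of the nonempty set $B$ into itself. Its fixed point is the required solution. Any two strong solutions with the same data lie in such a set $B$ for some $\rho$ and $T$. They thus agree for a short time and, by continuation, on their common interval of existence.
\end{proof}

\end{document}
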